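# Deformations of current algebras of vector fields on $\mathbb R^m$, exotic cohomology, and integrable hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morozov computed the second exotic cohomology of a deformation of the tensor product of vector fields on a line with truncated polynomials, and derived several Lax representations from it. We construct the analogous deformation for vector fields on $\mathbb R^m$ and compute its exotic cohomology in all degrees up to $2m$, for every $m$ and all values of the parameters. We also determine an infinite series of groups in the degrees $pm$, $p\ge 3$. For $m=1$ we prove Morozov's two conjectures on the integrable hierarchies generated by the Maurer–Cartan forms.

## 1. Introduction

Most methods for studying an integrable partial differential equation (PDE) start from its Lax representation, so one would like to read this representation off the equation itself. Morozov [11, 12] proposed to obtain it from the exotic cohomology of the symmetry algebra. In [12] he introduced the Lie algebras $\mathfrak G(n,\varepsilon)$, built from vector fields on a line, and computed their second exotic cohomology. He derived Lax representations from several of these algebras and their extensions $\mathfrak H(n,r)$, conjectured that two series of his examples continue to hierarchies, and posed the problem of replacing the line by $\mathbb R^m$. His later papers [13, 14] exhibit exotic 2-cocycles of other symmetry algebras. Low-degree cohomology of related untruncated algebras is studied in [17, 18], again for one variable. We know of no previous computation for $m>1$.

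In this paper we define the $m$-dimensional algebras $\mathfrak S_m(n,\varepsilon)$. Our main result, Theorem 2, gives their exotic cohomology in all degrees $q\le 2m$, with explicit cocycles, and a series of groups in higher degrees. The two kinds of cocycles of [12] separate when $m>1$. The cocycle of the Khokhlov–Zabolotskaya equation belongs to a shifted copy of $H^*(\mathfrak{gl}_m)$, while the cocycle of [12, Theorem 2] moves to degree $2m$. In particular, nontrivial exotic 2-cocycles exist for $m=2$ and never for $m\ge3$. The method also recovers [12, Theorem 2] and adds a case missing there. The two conjectures are proved in Theorem 1.

Several of our tools have known sources. The reduction to invariant theory is that of Gelfand and Fuks [4], and translations are used as in [1]. Graph complexes for vector fields without density weights appear in [9, 2]. The integral in Section 5.3 and its relation to Jack polynomials come from the theory of Virasoro singular vectors [16, 10].

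## 2. Preliminaries

### 2.1. Coverings of PDEs

Considerations concerning PDEs are local. A Lax representation, or covering [6], of a system for $u$ is an over-determined system for an auxiliary function $v$ whose compatibility conditions are the given equations. Ours have the form $v_{t_j}=T_j$, where the $T_j$ depend on derivatives of $u$ and on one distinguished derivative of $v$. The form $dv-\sum_j T_j\,dt_j$ is the Wahlquist–Estabrook form of the covering.

### 2.2. Exotic cohomology

Our Lie algebras and modules consist of polynomial vector-valued functions of $x\in\mathbb R^m$. Cochains and elements of dual spaces depend on finite jets at $x=0$. For a closed 1-form $\alpha$, the exotic cohomology $H^*_{\lambda\alpha}$ is the cohomology of $d_{\lambda\alpha}=d+\lambda\,\alpha\wedge$, where $d$ is the Chevalley–Eilenberg differential.

Let $\mathfrak a=\bigoplus_{k=0}^n\mathfrak a_k$ be a graded Lie algebra, and let $\mathfrak A=\mathfrak a\rtimes\mathbb RY$, where $Y$ acts on $\mathfrak a_k$ by $k$. Put $\alpha(\mathfrak a)=0$ and $\alpha(Y)=-1$. This sign agrees with the structure equations of [12].

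A cochain of $\mathfrak a$ has *weight* $r$ if it vanishes unless the indices $k$ of its arguments sum to $r$. For such a cochain $\omega$,
$$d_{\lambda\alpha}\omega=d_{\mathfrak a}\omega+(r+\lambda)\,\alpha\wedge\omega,\qquad d_{\lambda\alpha}(\alpha\wedge\omega)=-\alpha\wedge d_{\mathfrak a}\omega .$$
So the part of weight $r$ is acyclic unless $\lambda=-r$. Hence $H^*_{\lambda\alpha}(\mathfrak A)=0$ unless $-\lambda$ is an integer $r\ge0$, and
$$H^q_{-r\alpha}(\mathfrak A)=H^q(\mathfrak a)_r\oplus\alpha\wedge H^{q-1}(\mathfrak a)_r, \tag{1}$$
where the subscript denotes the weight.

We also use inner gradings [4, §1.5]: if an element of $\mathfrak a_0$ acts diagonalizably on cochains, then the cochains it annihilates compute the cohomology.

## 3. The Lie algebras $\mathfrak G(r+1,-1/r)$, $\mathfrak H(r+1,r)$, and associated hierarchies

The algebra $\mathfrak G(n,\varepsilon)$ is $\mathfrak g\rtimes\mathbb RY$, where $Y=s\partial_s$ and $\mathfrak g=\mathbb R[s,x]/\langle s^{n+1}\rangle$ has the bracket
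$$[s^if,s^jg]=s^{i+j}\big((1+\varepsilon i)fg'-(1+\varepsilon j)f'g\big). \tag{2}$$
Its Maurer–Cartan forms are $\alpha$ and $\theta_{k,j}\colon\sum_i s^ig_i\mapsto g_k^{(j)}(0)$. For $\varepsilon=-1/r$, adjoining the derivation $s^r\partial_x$ gives $\mathfrak H(n,r)$, with an additional form $\beta$ such that $\beta(s^r\partial_x)=-1$.

The structure equations of $\mathfrak H(r+1,r)$ are the prolongation of $d\alpha=0$, $d\beta=r\,\alpha\wedge\beta$, and
$$d\theta_{k,0}=k\,\alpha\wedge\theta_{k,0}+\sum_{j=0}^k\Big(1-\frac jr\Big)\theta_{k-j,1}\wedge\theta_{j,0}+\beta\wedge\theta_{k-r,1},\qquad 0\le k\le r+1. \tag{3}$$
The last term is absent for $k<r$. Setting $\beta=0$ gives the equations of $\mathfrak G(r+1,-1/r)$. In [12] Lax representations are derived from (3) for $r=3,4,5$ in the case of $\mathfrak G$, and for $r=2,3$ in the case of $\mathfrak H$.

Put
$$\mathcal L=\zeta+\sum_{j=1}^rw_j\zeta^{-j},\qquad B_j(\zeta)=\frac1j(\mathcal L^j)_+,\qquad u_{t_j}=-\frac1j\operatorname{res}_\zeta\mathcal L^j,\qquad 1\le j\le r. \tag{4}$$
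Here $(\ )_+$ is the polynomial part and $\operatorname{res}_\zeta$ is the coefficient of $\zeta^{-1}$. The last relations are triangular, so they express the $w_j$ through the $u_{t_j}$. For example,
$$B_1=\zeta,\qquad B_2=\tfrac12\zeta^2-u_{t_1},\qquad B_3=\tfrac13\zeta^3-u_{t_1}\zeta-u_{t_2}.$$
Put also $B_0=\ln(\zeta+u_{t_0})$.

**Theorem 1.** *For every $r\ge2$, equations (3) are satisfied by a coframe in which $\theta_{r+1,0}$ is a multiple of the contact form $du-\sum_ju_{t_j}dt_j$ and the following holds.*

*(a) For $\mathfrak G(r+1,-1/r)$, the form $\theta_{r,0}$ is a multiple of the Wahlquist–Estabrook form of*
$$v_{t_j}=B_j(v_{t_1}),\qquad 2\le j\le r .$$

*(b) For $\mathfrak H(r+1,r)$, the form $\omega=\sum_{k=0}^r\theta_{k,0}+r\ln\rho\;\beta$, where $\alpha=d\rho/\rho$, is a multiple of the Wahlquist–Estabrook form of*
$$v_{t_j}=B_j\big(e^{v_{t_0}}-u_{t_0}\big),\qquad 1\le j\le r .$$

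*The compatibility conditions are the identities in $\zeta$*
$$\partial_{t_j}B_i-\partial_{t_i}B_j+\partial_\zeta B_i\,\partial_{t_1}B_j-\partial_\zeta B_j\,\partial_{t_1}B_i=0, \tag{5}$$
*with $i,j\in\{2,\dots,r\}$ in case (a) and $i,j\in\{0,2,\dots,r\}$ in case (b).*

*Proof.* Take coordinates $\rho>0$, $b>0$, $c$, $w_1,\dots,w_r$, $t_0,\dots,t_r$, $u$, $v$. Substitute $\zeta=bz+c$, where $z$ is a formal parameter with $dz=0$. Put $\alpha=d\rho/\rho$ and $\beta=-\rho^rdt_0/r$. Define the other forms by expanding in decreasing powers of $z$:
$$\vartheta=\sum_{j=1}^r\frac{\mathcal L^j}{j}\,dt_j+\ln\frac{\mathcal L}{z}\,dt_0-dv+\frac{du}{\mathcal L}=\sum_{k\ge0}\rho^{-k}\theta_{k,0}\,z^{r-k},$$
$$\nu=\frac{r\,d\mathcal L}{z\,\mathcal L_z}=\sum_{k\ge0}\rho^{-k}\theta_{k,1}\,z^{-k}.$$
By the chain rule $d\vartheta=\frac1r\,\nu\wedge(z\vartheta_z+dt_0)$. The coefficient of $z^{r-k}$ in this identity gives (3).

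For $0\le k\le r+1$, the forms $\theta_{k,0}$ are triangular in $dt_r,\dots,dt_1,dv,du$ modulo $dt_0$, and the forms $\theta_{k,1}$ are triangular in $db,dc,dw_1,\dots,dw_r$. The diagonal entries are nonzero, so we have a coframe. The coefficient of $z^{-1}$ in $\vartheta$ gives, by (4),
$$\theta_{r+1,0}=\rho^{r+1}b^{-1}\Big(du+c\,dt_0-\sum_{j=1}^ru_{t_j}dt_j\Big).$$

In case (a) we set $t_0=0$. Then $\theta_{r,0}=-\rho^r\big(dv-\sum_{j=1}^rB_j(c)\,dt_j\big)$, and the free parameter $c$ becomes $v_{t_1}$.

In case (b) we have $c=-u_{t_0}$. Evaluating the polynomial part of $\vartheta$ at $z=1/\rho$ gives
$$\omega=-\rho^r\Big(dv-\ln\frac b\rho\,dt_0-\sum_{j=1}^rB_j\Big(\frac b\rho+c\Big)dt_j\Big),$$
and $\ln(b/\rho)$ becomes $v_{t_0}$.

With $\zeta=v_{t_1}$, both systems read $v_{t_j}=B_j(\zeta)$, where $j=0$ is included in case (b). In $(v_{t_i})_{t_j}-(v_{t_j})_{t_i}$ the terms with $v_{t_1t_1}$ cancel, and what remains is (5). $\square$

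In case (a), equations (5) are the Zakharov–Shabat equations of the dispersionless KP hierarchy in potential form [15]. Case (b) adds a logarithmic time, as in [7], and $(i,j)=(0,2)$ gives
$$u_{t_1t_1}=u_{t_0t_2}+u_{t_0}u_{t_0t_1},$$
the equation of [12, Example 4]. These hierarchies are known. Theorem 1 shows that the Maurer–Cartan forms generate them for all $r$, as conjectured in [12, §5.2].

## 4. A deformation of the tensor product of the Lie algebra of vector fields on $\mathbb R^m$ and truncated polynomials

Let $W$ be the Lie algebra of polynomial vector fields on $\mathbb R^m$, and let $Y=s\partial_s$. Put
$$\mathfrak w=\bigoplus_{k=0}^n\mathfrak w_k,\qquad \mathfrak w_k=\{s^k(X+fY)\mid X\in W,\ f\in\mathbb R[x]\},$$
with the commutator of vector fields taken modulo $s^{n+1}$. Define
$$\operatorname{Div}\,s^k(X+fY)=s^k\big(\varepsilon\operatorname{div}X+(1+\varepsilon k)f\big).$$
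For $\varepsilon\ne0$ this is $\varepsilon$ times the divergence with respect to $s^{1/\varepsilon-1}ds\wedge dx^1\wedge\dots\wedge dx^m$. Therefore $\operatorname{Div}[\xi,\xi']=\xi(\operatorname{Div}\xi')-\xi'(\operatorname{Div}\xi)$, and by continuity this also holds for $\varepsilon=0$.

**Definition.** Put $\mathfrak s=\mathfrak s_m(n,\varepsilon)=\ker\operatorname{Div}$ and $\mathfrak S_m(n,\varepsilon)=\mathfrak s\rtimes\mathbb RY$.

If $1+\varepsilon k\neq0$, an element of $\mathfrak s_k$ is determined by $X$. On such components the bracket is
$$[s^iX,s^jX']=s^{i+j}\Big([X,X']-\frac{\varepsilon j}{1+\varepsilon i}(\operatorname{div}X)\,X'+\frac{\varepsilon i}{1+\varepsilon j}(\operatorname{div}X')\,X\Big). \tag{6}$$
Thus $\mathfrak s_0=W$, and $\mathfrak s$ is a deformation of $W\otimes\mathbb R[s]/\langle s^{n+1}\rangle$.

**Remark 1.** The map $s^kg\mapsto s^k\big((1+\varepsilon k)g\,\partial_x-\varepsilon g'\,Y\big)$ defines a homomorphism $\mathfrak G(n,\varepsilon)\to\mathfrak S_1(n,\varepsilon)$. It is an isomorphism unless $\varepsilon=-1/r$ with $1\le r\le n$. In that case $\mathfrak S_1(n,-1/r)=\mathfrak H(n,r)/\mathbb Rs^r$. $\diamond$

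Put $\partial_0=Y$ and $\partial_i=\partial/\partial x^i$. Write $\xi\in\mathfrak w$ as $\Theta^A(\xi)\,\partial_A$, with summation over $0\le A\le m$. Each $\Theta^A$ is a series in $s,x$ whose coefficients are Maurer–Cartan forms of $\mathfrak w$. For the matrix $J=(\partial_B\Theta^A)$, the structure equations give
$$d\Theta^A=-\Theta^B\wedge\partial_B\Theta^A,\qquad dJ=J\wedge J-\Theta^B\wedge\partial_BJ. \tag{7}$$
For $I\subset\{1,\dots,m\}$ put
$$G_I=\Theta^1\wedge\dots\wedge\Theta^m\wedge\bigwedge_{i\in I}\operatorname{tr}J^{2i-1},\qquad G_I|_{x=0}=\sum_k\Omega_{I,k}\,s^k .$$
We abbreviate $D(s)=G_\varnothing|_{x=0}$ and $D_k=\Omega_{\varnothing,k}$. In these definitions the products are not truncated.

## 5. Exotic cohomology groups of $\mathfrak S_m(n,\varepsilon)$

By (1) it suffices to find $H^q(\mathfrak s)_r$. For $r=0$ this is $H^q(W)$, which vanishes for $0<q\le2m$ by the Gelfand–Fuks theorem [4, §2.2].

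**Theorem 2.** *Let $m,n,r\ge1$, $\varepsilon\in\mathbb R$, and $\mathfrak s=\mathfrak s_m(n,\varepsilon)$.*

*(a) If $\varepsilon r\notin\mathbb Z$, then $H^*(\mathfrak s)_r=0$. If $\varepsilon r>-1$, or if $\varepsilon r=-1$ and $r>n$, then $H^q(\mathfrak s)_r=0$ for $q\le2m$.*

*(b) If $\varepsilon r=-1$ and $r\le n$, the $2^m$ forms $\Omega_{I,r}$ are cocycles with linearly independent classes. They span the cohomology in degrees at most $2m$, so*
$$H^q(\mathfrak s)_r\cong H^{q-m}(\mathfrak{gl}_m),\qquad q\le 2m .$$

*(c) Let $\varepsilon r=-p$ with an integer $p\ge2$. Then $H^q(\mathfrak s)_r=0$ for $q<pm$. The group $H^{pm}(\mathfrak s)_r$ is one-dimensional if*
$$a=\frac rp-\frac{m(p-1)}2$$
*is a non-negative integer and*
$$n\ge\begin{cases}\min\{pa+p-1,\ r/p\},& m\text{ even},\\ \min\{pa+p-1,\ 2r/p-m+1\},& m\text{ odd}.\end{cases} \tag{8}$$
*Otherwise it is zero. For $p=2$ a generator is*
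$$D_{r/2}\wedge D_{r/2}\quad(m\text{ even}),\qquad \sum_{k=0}^r\frac{D_k\wedge D_{r-k}}{r-2k}\quad(m\text{ odd}). \tag{9}$$

The first assertion of (a) follows from an inner grading: the element $x^1\partial_1-\varepsilon Y\in\mathfrak s_0$ acts on cochains of weight $r$ with eigenvalues in $\varepsilon r+\mathbb Z$. The rest is proved in Sections 5.1–5.3.

### 5.1. Reduction to invariant theory and proof of (a)

Let $V\subset W$ be the constant fields and $E=\sum x^i\partial_i$ the Euler field. Let $L_0$ and $L_1$ consist of the fields with zero $0$-jet and zero $1$-jet at the origin, so $L_0=\mathfrak{gl}_m\ltimes L_1$.

A field $Z\in W=\mathfrak s_0$ acts on $\mathfrak w_k$ by
$$X\mapsto[Z,X]-\varepsilon k(\operatorname{div}Z)X,\qquad f\mapsto Zf-\varepsilon k(\operatorname{div}Z)f+\varepsilon X(\operatorname{div}Z). \tag{10}$$
Denote by $F_k$ the module given by the first formula. Then $\mathfrak s_k\cong F_k$ whenever $1+\varepsilon k\ne0$. Denote by $\mathrm{Vol}$ the module $\mathbb R[x]$ with $Z\cdot g=\operatorname{div}(gZ)$.

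Let each of $M_1,\dots,M_l$, $l\ge1$, be one of $F_k$, $\mathfrak w_k$, $\mathrm{Vol}$, and put $M=M_1^*\otimes\dots\otimes M_l^*$. The functionals that depend on the first argument only through its value at $0$ form an $L_0$-submodule $N\subset M$. Define the complex $K=K(M_1,\dots,M_l)$ by
$$K^j=C^j(L_1;N\otimes\Lambda^mV^*)^{\mathfrak{gl}_m}.$$

**Lemma 1.** $H^q(W;M)=\bigoplus_{i+j=q-m}H^i(\mathfrak{gl}_m)\otimes H^j(K)$.

*Proof.* This is a form of Shapiro's lemma. The decomposition $W=V\oplus L_0$ into subalgebras makes $C^*(W;M)$ a double complex. One of its differentials is the Koszul differential of $V$ with coefficients in $\Lambda^*(W/V)^*\otimes M$.

The $S(V)$-module $M_1^*$ is freely generated by the values at $0$. Hence $\Lambda^*(W/V)^*\otimes M$ is freely generated by $\Lambda^*(W/V)^*\otimes N$. Its Koszul cohomology therefore lies in degree $m$ and is represented by $\Lambda^mV^*\otimes\Lambda^*L_0^*\otimes N$.

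This space is the subcomplex $C^{*-m}(L_0;N\otimes\Lambda^mV^*)$, so its inclusion is a quasi-isomorphism. The action of $\mathfrak{gl}_m$ is completely reducible, and the Hochschild–Serre theorem for $L_0=\mathfrak{gl}_m\ltimes L_1$ gives the formula. $\square$

Let $\mathfrak a$ be a graded Lie algebra with $\mathfrak a_0=W$ whose other components are modules of the above types. Filter its cochains of weight $r\ge1$ by the number $l$ of arguments of positive weight. The filtration is finite. Its quotients are sums of direct summands of the complexes
$$C^{*-l}(W;\mathfrak a_{k_1}^*\otimes\dots\otimes\mathfrak a_{k_l}^*),\qquad k_i\ge1,\quad k_1+\dots+k_l=r .$$
By Lemma 1,
$$H^j\big(K(\mathfrak a_{k_1},\dots,\mathfrak a_{k_l})\big)\ \text{ can contribute to }H^q(\mathfrak a)_r\text{ only if }\ q\ge m+l+j. \tag{11}$$

**Lemma 2.** *Let $K=K(F_{k_1},\dots,F_{k_l})$ with $k_i\ge1$ and $\sum k_i=r$, and let $l+j\le m$.*

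*(i) If $\varepsilon r>-1$, then $K^j=0$.*

*(ii) If $\varepsilon r=-1$ and $l\ge2$, then $H^j(K)=0$.*

*Proof.* An element of $K^j$ has $l$ *black* arguments $X_i\in F_{k_i}$ and $j$ *white* arguments from $L_1$. Extend it by zero to affine white arguments, and evaluate it on fields of the form $e^{\langle\eta,x\rangle}v$. We obtain an $SL_m$-invariant polynomial that is linear in each of the $l+j$ vectors $v$. It involves only $l+j-1$ covectors $\eta$, because $X_1$ is not differentiated. Invariance under $E$ shows that its degree in the covectors is
$$l+j+m(1+\varepsilon r). \tag{12}$$
By the first fundamental theorem [19], it is a polynomial in pairings $\langle\eta,v\rangle$, determinants of $m$ vectors, and determinants of $m$ covectors.

(i) Here (12) exceeds the number of vectors, so each term contains a determinant of $m$ covectors. There are fewer than $m$ covectors, so the polynomial is zero.

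(ii) Now the polynomial is $GL_m$-invariant, so it is a polynomial in the pairings. For $l+j\le m+1$ there are at most $m$ covectors, and the pairings are algebraically independent.

Represent a monomial by a graph on the set of arguments, with an edge from $U$ to $U'$ for each factor $\langle\eta_{U'},v_U\rangle$. Every vertex has exactly one outgoing edge, which may be a loop. No edge enters $X_1$, and at least two edges enter each white vertex. The space $K^j$ consists of the combinations of such graphs that are skew-symmetric in the white vertices. It is graded by the number of loops.

Let $K'\subset K$ be the subspace of cochains that vanish when $X_l$ is constant. For $1<i<l$, let $K_i$ be the complex obtained by deleting $k_l$ and replacing $k_i$ by $k_i+k_l$. Since $k_i+k_l<r$, the bracket (6) is a $W$-equivariant map $F_{k_l}\otimes F_{k_i}\to F_{k_i+k_l}$. Substituting it for the $i$-th argument gives a chain map $\iota_i\colon K_i\to K$.

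We claim that for $l+j\le m+1$ the map
$$T\colon K'^{\,j-1}\oplus\bigoplus_{1<i<l}K_i^j\longrightarrow K^j/K'^{\,j},\qquad (c,(c_i))\mapsto dc+\sum_i\iota_ic_i, \tag{13}$$
is bijective.

Passing to the quotient means setting $X_l=v$, a constant field. So the target is spanned by the skew-symmetrized graphs in which no edge enters $X_l$. By (6) and (10), $T$ substitutes
$$\partial_vU-\kappa\,(\operatorname{div}U)\,v \tag{14}$$
for one argument, up to sign.

- For $c$, this is the $l$-th black argument. The field $U$ runs over the white arguments with alternating signs, and $\kappa=k_l/r$. All other terms of $dc$ vanish because $c\in K'$.
- For $c_i$, this is the $i$-th argument, $U=X_i$, and $\kappa=k_l/(r-k_i)$.

In both cases $\kappa<1$, since $k_1>0$.

The first term of (14) attaches the leaf $X_l$ to the vertex $U$. This operation $T_0$ preserves the number of loops. It is a bijection between the two sides of (13): the edge leaving $X_l$ ends either at a white vertex or at some $X_i$ with $1<i<l$, and removing the leaf inverts $T_0$. In the white case the vertex retains at least one incoming edge, which is exactly the condition defining $K'$.

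The second term of (14) transfers the outgoing edge of $U$ to $X_l$ and puts a loop at $U$. If $U$ already had a loop, the result is $-\kappa$ times that of $T_0$. Otherwise the number of loops grows by one. Thus $T_0^{-1}T$ is triangular with diagonal entries $1$ and $1-\kappa$, which proves the claim.

Now let $\gamma\in K^j$ be a cocycle, $l+j\le m$. By surjectivity of (13),
$$\gamma=\gamma'+dc+\sum_i\iota_ic_i,\qquad\gamma'\in K'^{\,j}.$$
Then $d\gamma'+\sum\iota_i\,dc_i=0$. Injectivity of (13) in degree $j+1$ gives $\gamma'=0$ and $dc_i=0$. For $l=2$ there are no $c_i$, and for $l>2$ they are exact by induction on $l$. Hence $\gamma$ is exact. $\square$

In the remaining cases of (a), we have $1+\varepsilon k\ne0$ for all $k\le\min\{r,n\}$. So (11) and Lemma 2 apply. If $r>n$, only $l\ge2$ occurs. This proves (a).

### 5.2. Proof of (b)

Cochains of weight $r$ involve only the components with $k\le r$, so we may assume $n=r$. Consider the subalgebra $\tilde{\mathfrak s}=\mathfrak s_0\oplus\dots\oplus\mathfrak s_{r-1}\oplus\mathfrak w_r$ of $\mathfrak w$.

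By $\mathfrak{gl}_m$-invariance, the complex $K(\mathfrak w_r)$ is spanned by $f(0)$ in degree $0$ and $X(\operatorname{div}Z)(0)$ in degree $1$. By (10) its differential is nonzero, so it is acyclic. Together with (11) and Lemma 2(ii), this gives
$$H^q(\tilde{\mathfrak s})_r=0,\qquad q\le2m. \tag{15}$$

The map $s^r(X+fY)\mapsto\operatorname{div}X$ identifies $\mathfrak w_r/\mathfrak s_r$ with $\mathrm{Vol}$. Restriction of cochains therefore gives an exact sequence of complexes
$$0\to C^{*-1}(W;\mathrm{Vol}^*)\to C^*(\tilde{\mathfrak s})_r\to C^*(\mathfrak s)_r\to0 .$$
The complex $K(\mathrm{Vol})$ is $\mathbb R$ in degree $0$. By Lemma 1 the connecting homomorphism is a map
$$H^q(\mathfrak s)_r\to H^q(W;\mathrm{Vol}^*)=H^{q-m}(\mathfrak{gl}_m), \tag{16}$$
and by (15) it is injective for $q\le2m$.

We compute (16) on $\Omega_{I,r}$. From (7) and $\operatorname{tr}J^{2i}=0$ we get $dG_I=-\Theta^B\wedge\partial_BG_I$. Since $\Theta^i\wedge G_I=0$ for $i\ge1$, this becomes
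$$dG_I=\operatorname{tr}J\wedge G_I-s\partial_s(\Theta^0\wedge G_I).$$
So $d\Omega_{I,r}$ is the coefficient of $s^r$ in $(\operatorname{tr}J-r\Theta^0)\wedge G_I$ at $x=0$.

We have $\operatorname{tr}J-r\Theta^0=-r\operatorname{Div}$. On $\tilde{\mathfrak s}$ this equals $s^r\operatorname{div}X$, where $s^r(X+fY)$ is the component in $\mathfrak w_r$. Hence on $\tilde{\mathfrak s}$
$$d\Omega_{I,r}=\operatorname{div}X(0)\wedge D_0\wedge\bigwedge_{i\in I}\operatorname{tr}J_0^{2i-1},\qquad J_0=J|_{s=0,\,x=0}.$$
The column of $J_0$ corresponding to $\partial_0$ is zero, so these traces are those of the $\mathfrak{gl}_m$-block.

Thus $\Omega_{I,r}$ is closed on $\mathfrak s$, and (16) sends it, up to sign, to the product of the trace classes of degrees $2i-1$, $i\in I$. These products form a basis of $H^*(\mathfrak{gl}_m)$ [4, §2.1]. This proves (b).

### 5.3. Proof of (c)

*Reduction to invariant forms.* Put $\mu=1/\varepsilon=-r/p$, and grade $\mathfrak s$ by the eigenvalues of $\operatorname{ad}E$. The lowest degree is $-1$, with component $V_n=V[s]/s^{n+1}V[s]$. The component of degree $0$ is spanned by the spaces $s^k\mathfrak{sl}_m$ and the elements
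$$e_k=s^k\Big(Y-\frac{\mu+k}mE\Big),\qquad [e_k,s^jv]=\Big(j+\frac{\mu+k}m\Big)s^{j+k}v,\quad v\in V .$$

The inner grading by $E-\varepsilon mY$ leaves only the cochains whose arguments have total degree $-pm$. There are none with fewer than $pm$ arguments. Those with $pm$ arguments are forms on $V_n$, and such a form is closed exactly when it is invariant under the component of degree $0$.

So $H^{pm}(\mathfrak s)_r$ is the space of $pm$-forms of weight $r$ on $V[s]$ that are invariant under $\mathfrak{sl}_m[s]$ and all $e_k$, and that descend to $V_n$.

*Invariance under $\mathfrak{sl}_m[s]$.* Let $R$ be the ring of symmetric polynomials in $y_1,\dots,y_p$, and let $\Delta=\prod_{i<j}(y_i-y_j)$. Identify $\Lambda^p\mathbb R[s]$ with $\Delta R$ by $g_1\wedge\dots\wedge g_p\mapsto\det(g_i(y_j))$.

A form invariant under the diagonal of $\mathfrak{sl}_m$ is supported on $\bigotimes_{i=1}^m\Lambda^p(\mathbb R[s]\,\partial_i)=(\Delta R)^{\otimes m}$. There $s^k(x^i\partial_i-x^j\partial_j)$ acts as the difference of the multiplications by $y_1^k+\dots+y_p^k$ in two factors. Power sums generate $R$, so an invariant form factors through the multiplication map $(\Delta R)^{\otimes m}\to\Delta^mR$.

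Up to sign this map is $\pi=D(y_1)\wedge\dots\wedge D(y_p)$, taken on $V[s]$, and $\pi$ is $\mathfrak{sl}_m[s]$-invariant. Hence the invariant forms of weight $r$ are exactly the forms $\varphi\circ\pi$, where $\varphi$ is a functional on $\Delta^mR$ supported in degree $r$. With $\delta_i=y_i\,\partial/\partial y_i$, invariance under the $e_k$ reads
$$\varphi\Big(\sum_{i=1}^p(\delta_i+\mu)\big(y_i^k\Delta^mQ\big)\Big)=0,\qquad k\ge0,\quad Q\in R. \tag{17}$$

*Uniqueness.* For $Q\in R$, the polynomial $\delta_1Q$ is symmetric in $y_2,\dots,y_p$, so it lies in $R[y_1]$. By symmetry $\delta_iQ=\sum_ky_i^kQ_k$ with $Q_k\in R$ independent of $i$. By (17), $\varphi$ annihilates the image of the Sutherland-type operator
$$\Delta^mQ\mapsto\sum_i(\delta_i+\mu)(\Delta^m\delta_iQ)$$
on the part of $\Delta^mR$ of degree $r$.

Let $Q$ run over the monomial symmetric polynomials, indexed by partitions $\nu$ of $pa=r-m\binom p2$ with at most $p$ parts. The operator is triangular in the lexicographic order, with diagonal entries
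$$\sum_i\nu_ib_i,\qquad b_i=\nu_i+m(p-i)+\mu .$$
The numbers $b_i$ strictly decrease, and their sum is $r+p\mu=0$. Therefore
$$p\sum_i\nu_ib_i=\sum_{i<j}(\nu_i-\nu_j)(b_i-b_j),$$
which is positive unless $\nu=(a,\dots,a)$. So the solutions of (17) form a space of dimension at most one, and this space is zero unless $a$ is a non-negative integer.

*Existence.* Let $a$ be a non-negative integer. Put
$$\varphi(\Delta^mQ)=\int_{|y_1|=\dots=|y_p|=1}|\Delta|^m\,Q\,(y_1\cdots y_p)^{-a}, \tag{18}$$
with the Haar measure. This functional is real, supported in degree $r$, and positive for $Q=(y_1\cdots y_p)^a$.

Where $\Delta\ne0$, the function $|\Delta|^m(y_1\cdots y_p)^{-a}$ is locally a constant multiple of $\Delta^m(y_1\cdots y_p)^\mu$. So the left side of (17) is the integral of
$$\sum_i\delta_i\big(y_i^k\,|\Delta|^m\,Q\,(y_1\cdots y_p)^{-a}\big).$$
Each summand is an angular derivative of a Lipschitz function on the torus, so the integral vanishes.

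For $p=2$, the functional (18) is proportional to $S\mapsto\int_0^\pi S(e^{\mathrm i\tau},e^{-\mathrm i\tau})\,d\tau$ on polynomials of degree $r$. Here $r=m+2a$ has the parity of $m$. Evaluating on the monomials $y_1^ky_2^{r-k}$ gives (9).

*Descent to $V_n$.* The product $s^{k_1}\wedge\dots\wedge s^{k_p}$ with $k_1>\dots>k_p$ corresponds to $\Delta$ times a Schur polynomial whose first row has length $k_1-p+1$. By the Pieri and Jacobi–Trudi formulas, the Schur polynomials with first row longer than $n+1-p$ span the ideal generated by the complete symmetric polynomials $h_j$, $j>n+1-p$. So $\varphi\circ\pi$ descends to $V_n$ if and only if
$$n\ge p-1+j_0,\qquad j_0=\max\{j\mid\varphi(\Delta^mh_jR)\ne0\}. \tag{19}$$

To find $j_0$ we use three standard facts about the Jack polynomials $P_\nu$ with parameter $2/m$ [8, Ch. VI, §10].

1. They are unitriangular in the monomial basis with respect to dominance. They satisfy $P_{\nu+(1,\dots,1)}=y_1\cdots y_p\,P_\nu$, which defines $P_\nu$ for all non-increasing $\nu\in\mathbb Z^p$.
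2. They are orthogonal on the torus with the weight $|\Delta|^m$.
3. By the Cauchy identity and the specialization formula,
$$h_j=\sum_{|\nu|=j}C_\nu\prod_{(i,k)\in\nu}\Big(k-\frac m2(i-1)\Big)\,P_\nu,\qquad C_\nu>0 .$$
The sum is over partitions with at most $p$ parts, and $(i,k)$ is the box in row $i$ and column $k$.

As $Q$ ranges over $R$, the complex conjugate of $Q\,(y_1\cdots y_p)^{-a}$ on the torus ranges over the symmetric Laurent polynomials with all exponents at most $a$. By fact 1, these are spanned by the $P_\nu$ with $\nu_1\le a$.

By facts 2 and 3, $j_0$ is therefore the largest size of a diagram that fits in the $p\times a$ rectangle and has no box with $2k=m(i-1)$. Equivalently, the diagram avoids the box $(2,m/2)$ for even $m$, and the box $(3,m)$ for odd $m$. Hence
$$j_0=\begin{cases}a+(p-1)\min\{a,\ m/2-1\},& m\text{ even},\\ 2a+(p-2)\min\{a,\ m-1\},& m\text{ odd}.\end{cases}$$
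Substituting this in (19) gives (8). Theorem 2 is proved. $\square$

### 5.4. The second exotic cohomology group

Formula (1) and Theorem 2 give the following.

**Corollary 1.** *Let $m\ge2$. Then $H^2_{\lambda\alpha}(\mathfrak S_m(n,\varepsilon))\neq0$ if and only if $m=2$, $\varepsilon=-1/r$ and $\lambda=-r$ for some $r\in\{1,\dots,n\}$. In that case the group is $\mathbb R\,[D_r]$, and $d\omega=r\,\alpha\wedge\omega+D_r$ defines a nontrivial extension of $\mathfrak S_2(n,-1/r)$.*

**Remark 2.** For $m=2$ the cocycle $D_r$ is a formal analogue of the Lichnerowicz cocycle of a closed curve in a three-manifold, cf. [5], with a residue in place of the integral over the curve.

For $m=1$, Remark 1 identifies the two cocycles in (b) with $-\beta$ and $-d_{-r\alpha}\theta_{r,0}$. So $H^2_{-r\alpha}(\mathfrak S_1(r+1,-1/r))$ is spanned by $\alpha\wedge\beta$ and $d_{-r\alpha}\theta_{r,0}$. These are the two classes integrated in Theorem 1. $\diamond$

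The same method applies to $\mathfrak G(n,\varepsilon)$ for every $\varepsilon$, including the exceptional values of Remark 1.

**Corollary 2.** *The group $H^2_{\lambda\alpha}(\mathfrak G(n,\varepsilon))$ is zero unless $\varepsilon=-2/r$ and $\lambda=-r$ with $1\le r\le n$. In that case it is one-dimensional and is spanned by*
$$\Phi_r=\sum_{0\le k\le r/2}(r-2k)\,\theta_{r-k,0}\wedge\theta_{k,0}.$$

*Proof.* By (2), $\mathfrak g_k\cong F_k$ for all $k$. Weight $0$ contributes nothing. For $r\ge1$, (11) shows that $H^1(\mathfrak g)_r=0$ and that only $K^0(F_r)$, $r\le n$, can contribute to $H^2(\mathfrak g)_r$. This space is at most one-dimensional, and by (12) it vanishes unless $\varepsilon r=-2$.

Let $\varepsilon r=-2$. As in Section 5.3, it suffices to check that $\Phi_r$ is invariant under the elements $s^kx$. We have $[s^kx,s^j]=-\frac{r-2j}{r}s^{j+k}$ and $\Phi_r(s^i,s^j)=i-j$ for $i+j=r$. Invariance is then the identity
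$$(r-2i)(i+k-j)+(r-2j)(i-j-k)=0,\qquad i+j+k=r .\qquad\square$$

For $r\ge2$ this is [12, Theorem 2]. The class of $\Phi_1=\theta_{1,0}\wedge\theta_{0,0}$ at $\varepsilon=-2$ is missing from the statement in the arXiv version of that paper.

## 6. Concluding remarks

Theorem 2 determines the exotic cohomology of $\mathfrak S_m(n,\varepsilon)$ throughout the range $q\le2m$. It shows that extensions of these algebras by exotic 2-cocycles are available only for $m=1$ and $m=2$. Above degree $2m$ we have the independent classes of part (b) and the groups of part (c), but not the full cohomology.

We have not derived a Lax representation from the extension in Corollary 1. For $r=3$ the volume form $s^{-4}ds\wedge dx^1\wedge dx^2$ also occurs in the twistor description of anti-self-dual null-Kähler metrics [3]. We expect the extension by $D_3$ to act by symmetries on Dunajski's equation for these metrics, but this is not proved here.
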